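# A short proof of well-posedness for the Laplacian on polyhedra in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of the theorem of Băcuţă, Nistor and Zikatanov that the Dirichlet problem on a bounded polyhedron in $\mathbb R^n$ is well posed in Babuška–Kondratiev spaces. The proof uses no induction on the dimension, stratification, desingularization or smoothing of the weight. The geometry enters through two elementary lemmas about a finite family of hyperplanes. In a separate last section we show that the range of weights can always be taken to be $|a|<1/2$, and that $1/2$ is the best constant valid for all polyhedra.

## 1. The theorem

### Setting

Let $n\ge2$. A *polyhedron* is a nonempty bounded open set $\Omega\subset\mathbb R^n$ with
$$\partial\Omega=\partial\overline\Omega\subset L_1\cup\dots\cup L_N$$
for finitely many distinct hyperplanes $L_i$. This includes all bounded straight polyhedra of [BNZ], with finitely many faces as usual. We do not assume that $\Omega$ is connected or Lipschitz.

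Let $S$ be the set of points of $\partial\Omega$ near which $\partial\Omega$ is not a smooth hypersurface, and put
$$\Gamma=\partial\Omega\setminus S,\qquad \rho(x)=\operatorname{dist}(x,S).$$
A smooth hypersurface inside $\bigcup L_i$ is locally flat, because its tangent direction is continuous and takes finitely many values on a dense subset. Hence $\Gamma$ is the disjoint union of the sets
$$\Gamma_i=\{p\in\partial\Omega:\ \partial\Omega\text{ coincides with }L_i\text{ near }p\},$$
and $\Gamma_i$ is open both in $\partial\Omega$ and in $L_i$. The compact set $S$ is nonempty, since it contains the points of $\overline\Omega$ of largest norm.

We use the spaces of [BNZ]. For $X=\Omega$ or $\Gamma$, an integer $m\ge0$ and $b\in\mathbb R$, the space $K^m_b(X)$ consists of the functions with
$$\|u\|_{K^m_b(X)}^2=\sum_{|\alpha|\le m}\|\rho^{|\alpha|-b}\partial^\alpha u\|_{L^2(X)}^2<\infty .$$
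On $\Gamma_i$, derivatives are taken in orthonormal coordinates of $L_i$. Half-integer orders are defined by complex interpolation:
$$K_b^{m+1/2}(\Gamma)=[K_b^m(\Gamma),K_b^{m+1}(\Gamma)]_{1/2}.$$

A function $u\in K^1_b(\Omega)$ is $H^1$ in a half-ball at each point of $\Gamma$, so it has a trace $\gamma u\in L^2_{\rm loc}(\Gamma)$. Let $\mathring K^1_b$ be the kernel of $\gamma$ in $K^1_b(\Omega)$, and let $K^{-1}_{-b}(\Omega)$ be its dual. For $u\in K^1_{a+1}(\Omega)$, the element $\Delta u\in K^{-1}_{a-1}(\Omega)$ is given by
$$\langle\Delta u,z\rangle=-\int_\Omega\nabla u\cdot\nabla z,\qquad z\in\mathring K^1_{1-a}.\tag{1}$$
Except when interpolating, we may take all functions to be real.

**Theorem A** ([BNZ, Theorem 0.1]). *For every polyhedron $\Omega\subset\mathbb R^n$ there is $\eta>0$ such that, for all integers $\mu\ge0$ and all $|a|<\eta$, the map*
$$(\Delta,\gamma):K^{\mu+1}_{a+1}(\Omega)\longrightarrow K^{\mu-1}_{a-1}(\Omega)\times K^{\mu+1/2}_{a+1/2}(\Gamma)$$
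*is an isomorphism. Thus $\Delta u=f$, $\gamma u=g$ has a unique solution, which depends continuously on $f$ and $g$. For $\mu=0$ it is the solution of the variational problem.*

### Previous proofs

For $n=2$ the theorem is due to Kondratiev [K]. It was announced for all $n$ in [BNZ], with a sketch for $n=3$. The case $n=3$ is proved in [BNZ2]. Ammann and Nistor [AN] gave an elementary treatment of regularity and traces for $n=3$, using coordinates adapted to the edges and vertices.

The simplest complete proof for all $n$ that I know of is that of Băcuţă, Mazzucato, Nistor and Zikatanov [BMNZ]. It desingularizes $\Omega$, constructs a smooth weight equivalent to $\rho$, and shows that the result is a Lie manifold with boundary. It then applies the trace and regularity theory of [AIN]. The Hardy inequality is proved by induction on the dimension, which requires curvilinear polyhedra in spheres even when $\Omega$ is straight. That paper also treats curved faces, mixed boundary conditions and interfaces, which are not part of Theorem A and are not considered here.

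Ammann, Große and Nistor [AGN] later gave an abstract version for manifolds of bounded geometry. They refer to [BMNZ] for the fact that polyhedra satisfy its hypotheses.

### What is new

The main contribution is the proof in §§2–4, which makes three replacements.

1. The inductive proof of the Hardy inequality is replaced by the one-dimensional Hardy inequality on rays leaving the convex cells of the *complement* of $\Omega$ (Lemma 1).
2. The desingularization and the Lie manifold theory are replaced by the observation that $\Omega$ is exactly a half-space in each ball $B(x,c\rho(x))$ (Lemma 2). To see this one only looks at two hyperplanes at a time. Lower-dimensional faces are never classified.
3. The smooth weight and its operator calculus are replaced by one identity at the $H^1$ level, which needs only $|\nabla\rho|\le1$.

The analytic devices are classical. The partition of unity is Whitney's, localized norms like those of §3 appear in [AN], and the identity in §4 is Agmon's [Ag]. The inequality of Lemma 1 also follows from much more general results [An], which we do not use.

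### Standard facts used

We use the Lax–Milgram lemma, interpolation of weighted $L^2$ spaces [BL, §5.5], and Hardy's inequality $\int_0^\infty h^2t^{-2}\,dt\le4\int_0^\infty (h')^2\,dt$ for $h\in C_c^\infty(0,\infty)$. We also use two textbook facts about the half-space [LM].

**(H1)** For $m\ge0$, the trace $\gamma_0:H^{m+1}(\mathbb R^n_+)\to H^{m+1/2}(\mathbb R^{n-1})$ is bounded and has a bounded right inverse $E_0$. For $m=0$, the space $C_c^\infty(\mathbb R^n_+)$ is dense in its kernel.

**(H2)** If $m\ge1$, $v\in H^m(\mathbb R^n_+)$, $\gamma_0v=0$ and $\Delta v\in H^{m-1}$, then $v\in H^{m+1}$ and
$$\|v\|_{H^{m+1}}\le C(\|\Delta v\|_{H^{m-1}}+\|v\|_{H^m}).$$

For $m=1$, (H2) follows by odd reflection and the Fourier transform. For larger $m$, apply this to tangential derivatives and recover the normal derivatives from the equation.

We write $A\asymp B$ if $A/B$ lies between two positive constants.

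## 2. Two geometric lemmas

Fix an open cube $Q\supset\overline\Omega$. The hyperplanes $L_i$ cut $Q$ into finitely many open convex cells. Each cell misses $\partial\Omega$, so it lies either in $\Omega$ or outside $\overline\Omega$. Call the closures of the latter cells *exterior cells*. They are disjoint from $\Omega$. They cover $\partial\Omega$, because every point of $\partial\Omega=\partial\overline\Omega$ is a limit of points of the open set $Q\setminus\overline\Omega$.

**Lemma 1.** *There is $\eta>0$ such that $\eta\|v/\rho\|_{L^2}\le\|\nabla v\|_{L^2}$ for all $v\in C_c^\infty(\Omega)$.*

*Proof.* The exterior cells $D$ cover $S$, so $\rho^{-2}\le\sum_D\operatorname{dist}(\cdot,D)^{-2}$ on $\Omega$. It therefore suffices to prove the inequality with $\operatorname{dist}(\cdot,D)$ in place of $\rho$.

Choose the origin and $r,R>0$ so that $B(0,r)\subset D$ and $\overline Q\subset B(0,R)$. The ray with unit direction $\omega$ leaves $D$ at a point $t_0\omega$, where $r\le t_0<R$. Let $\nu$ be the outer unit normal of a supporting hyperplane of $D$ at this point. Since $r\nu\in D$, we have $t_0\,\omega\cdot\nu\ge r$. Hence, for $t>t_0$,
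$$\operatorname{dist}(t\omega,D)\ge(t-t_0)\,\omega\cdot\nu\ge\frac rR\,(t-t_0).$$
The function $h(t)=v(t\omega)$, $t>0$, has compact support in $(t_0,R)$, where $r^{n-1}\le t^{n-1}\le R^{n-1}$. The one-dimensional Hardy inequality gives
$$\int_{t_0}^R\frac{h(t)^2}{\operatorname{dist}(t\omega,D)^2}\,t^{n-1}dt\le4\Big(\frac Rr\Big)^{n+1}\int_{t_0}^Rh'(t)^2\,t^{n-1}dt .$$
Now integrate over $\omega$. ∎

**Lemma 2.** *There is $c\in(0,\frac12]$ such that, for every $x\in\overline\Omega\setminus S$, some open half-space $P$ satisfies*
$$\Omega\cap B(x,c\rho(x))=P\cap B(x,c\rho(x)).$$

The half-space may contain the whole ball, so no separate interior case will be needed.

*Proof.* Choose $c$ so small that the following holds for all $x$, all $i\ne k$ and all $0<t\le\operatorname{diam}\Omega$:
$$\text{if }L_i\text{ and }L_k\text{ both meet }B(x,ct),\text{ then }L_i\cap L_k\text{ meets }B(x,t).\tag{2}$$
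For a parallel pair, the hypothesis never holds once $c$ is small. For any other pair, (2) follows from
$$\operatorname{dist}(x,L_i\cap L_k)\le C\big(\operatorname{dist}(x,L_i)+\operatorname{dist}(x,L_k)\big),$$
which compares two norms on the plane orthogonal to $L_i\cap L_k$.

The ball $B=B(x,\rho(x))$ misses $S$, so the relatively open sets $\Gamma_i\cap B$ partition $\partial\Omega\cap B$. Each of them is therefore closed in $B$. Thus $\Gamma_i\cap B$ is open and closed in the convex set $L_i\cap B$, and so it is either empty or all of $L_i\cap B$.

The $\Gamma_i$ are disjoint, so (2) now shows that at most one of them meets $B'=B(x,c\rho(x))$. If none does, then $B'\subset\Omega$, and we take any $P\supset B'$. Otherwise $\partial\Omega\cap B'=L_i\cap B'$ cuts $B'$ into two convex pieces. Exactly one of these lies in $\Omega$, because $\partial\Omega=\partial\overline\Omega$. ∎

## 3. Transfer to the half-space

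Among the balls $B(x,c\rho(x))$ with $x\in\overline\Omega\setminus S$, choose a maximal family $B_j=B(x_j,r_j)$ such that the concentric balls $\frac18B_j$ are disjoint. The family is countable. Since $\rho$ is $1$-Lipschitz and $c\le\frac12$, it has the following properties.

* On $B_j$ we have $\frac12\rho(x_j)\le\rho\le\frac32\rho(x_j)$, so $\rho\asymp r_j$.
* Each $B_j$ meets a bounded number of the $B_k$. Indeed, for such $k$ we have $r_j/3\le r_k\le3r_j$, and the disjoint balls $\frac18B_k$ lie in $5B_j$.
* The balls $\frac12B_j$ cover $\overline\Omega\setminus S$. Indeed, by maximality each $x$ in this set satisfies $8|x-x_j|<r_j+c\rho(x)\le2r_j+|x-x_j|$ for some $j$.

Take $\psi\in C_c^\infty(B(0,1))$ equal to $1$ on $B(0,\frac12)$. On $\bigcup\frac12B_k$ put
$$\psi_j(x)=\psi\Big(\frac{x-x_j}{r_j}\Big),\qquad\varphi_j=\psi_j\Big(\sum_k\psi_k^2\Big)^{-1/2}.$$
Then $\sum\varphi_j^2=1$, each $\varphi_j$ vanishes outside a compact subset of $B_j$, and $|\partial^\alpha\varphi_j|\le C_\alpha r_j^{-|\alpha|}$.

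Let $P_j$ be the half-space given by Lemma 2, so that
$$\Omega\cap B_j=P_j\cap B_j,\qquad\Gamma\cap B_j=\partial P_j\cap B_j.$$
Let $T_j$ be a similarity of ratio $r_j$ that maps $\mathbb R^n_+$ onto $P_j$.

Let $(X,Y,d)$ be either $(\Omega,\mathbb R^n_+,n)$ or $(\Gamma,\mathbb R^{n-1},n-1)$. For a function $u$ on $X$ and a sequence $(v_j)$ of functions on $Y$, define
$$\Lambda u=\big((\varphi_ju)\circ T_j\big)_j,\qquad\Sigma(v_j)=\sum_j\varphi_j\cdot(v_j\circ T_j^{-1}).$$
Products with $\varphi_j$ are extended by zero outside $B_j$. We have $\Sigma\Lambda u=u$. For a Hilbert space $Z$, let $\ell^2_t(Z)$ be the space of sequences with $\sum_jr_j^t\|v_j\|_Z^2<\infty$.

**Lemma 3.** *Let $b\in\mathbb R$. The maps*
$$\Lambda:K^s_b(X)\to\ell^2_{d-2b}(H^s(Y)),\qquad\Sigma:\ell^2_{d-2b}(H^s(Y))\to K^s_b(X)$$
*are bounded for integers $s\ge0$. If $X=\Gamma$, they are also bounded for half-integers $s>0$.*

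*Proof.* Let $s$ be an integer. Since $\rho\asymp r_j$ on $B_j$, a change of variables gives, uniformly in $j$,
$$\sum_{|\alpha|\le s}\int_{X\cap B_j}\rho^{2|\alpha|-2b}|\partial^\alpha u|^2\ \asymp\ r_j^{d-2b}\,\|u\circ T_j\|^2_{H^s(Y\cap T_j^{-1}B_j)}.$$
Multiplication by $\varphi_j\circ T_j$ is bounded on the $H^s$ space on the right, also uniformly in $j$. Summing over $j$ and using the bounded overlap of the balls gives both bounds.

The half-integer case follows by interpolation, because
$$[\ell^2_t(H^m),\ell^2_t(H^{m+1})]_{1/2}=\ell^2_t(H^{m+1/2}).$$
Indeed, the Fourier transform identifies $\ell^2_t(H^s(\mathbb R^{n-1}))$ with the $L^2$ space in the variables $(j,\xi)$ with weight $r_j^t(1+|\xi|^2)^s$. ∎

**Lemma 4.** *Let $b\in\mathbb R$.*

*(i) For $m\ge0$, the trace $\gamma:K^{m+1}_b(\Omega)\to K^{m+1/2}_{b-1/2}(\Gamma)$ is bounded and has a bounded right inverse $E$.*

*(ii) $C_c^\infty(\Omega)$ is dense in $\mathring K^1_b$. In particular, (1) is the distributional Laplacian.*

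*(iii) If $m\ge1$, $u\in\mathring K^1_b$ and $\Delta u\in K^{m-1}_{b-2}(\Omega)$, then $u\in K^{m+1}_b(\Omega)$ and*
$$\|u\|_{K^{m+1}_b}\le C\big(\|\Delta u\|_{K^{m-1}_{b-2}}+\|u\|_{K^1_b}\big).$$

*Proof.* (i) The exponent $t=n-2b=(n-1)-2(b-\frac12)$ in Lemma 3 is the same for the two spaces. Let $\gamma_0$ and $E_0$ act termwise on sequences. The trace is local, so $\Lambda\gamma=\gamma_0\Lambda$ and $\gamma\Sigma=\Sigma\gamma_0$. By (H1) and Lemma 3, the operators
$$\gamma=\Sigma\gamma_0\Lambda,\qquad E:=\Sigma E_0\Lambda$$
are bounded, and $\gamma E=\Sigma\gamma_0E_0\Lambda=I$.

(ii) If $\gamma u=0$, then $\gamma_0\Lambda u=0$. By (H1), $\Lambda u$ is a limit in $\ell^2_t(H^1)$ of finitely supported sequences with entries in $C_c^\infty(\mathbb R^n_+)$. Their images under $\Sigma$ lie in $C_c^\infty(\Omega)$ and converge to $u$.

(iii) By induction on $m$, we may assume that $u\in K^m_b$ and prove the estimate with $\|u\|_{K^m_b}$ as its last term. Write $\Lambda u=(u_j)$. Then $\gamma_0u_j=0$ and
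$$\Delta u_j=\Big(r_j^2\,\varphi_j\,\Delta u+2r_j\,(r_j\nabla\varphi_j)\cdot\nabla u+(r_j^2\Delta\varphi_j)\,u\Big)\circ T_j .$$
The bound for $\Lambda$ used only the support and derivative bounds of $\varphi_j$. These hold also for $r_j\nabla\varphi_j$ and $r_j^2\Delta\varphi_j$. Therefore
$$\|(\Delta u_j)\|_{\ell^2_t(H^{m-1})}\le C\big(\|\Delta u\|_{K^{m-1}_{b-2}}+\|\nabla u\|_{K^{m-1}_{b-1}}+\|u\|_{K^{m-1}_b}\big).$$
The last two terms, and also $\|(u_j)\|_{\ell^2_t(H^m)}$, are at most $C\|u\|_{K^m_b}$. Applying (H2) to each $u_j$ gives
$$\|(u_j)\|_{\ell^2_t(H^{m+1})}\le C\big(\|\Delta u\|_{K^{m-1}_{b-2}}+\|u\|_{K^m_b}\big).$$
Since $u=\Sigma(u_j)$, Lemma 3 finishes the proof. ∎

## 4. Proof of Theorem A

Let $\eta$ be the constant of Lemma 1, and let $|a|<\eta$.

**Step 1: $\Delta:\mathring K^1_{1+a}\to K^{-1}_{a-1}$ is an isomorphism.** By Lemmas 1 and 4(ii), $\mathring K^1_1=H^1_0(\Omega)$, and $\|\nabla v\|_{L^2}$ is an equivalent norm on this space. Since $|\nabla\rho|\le1$, multiplication by $\rho^{\pm a}$ is an isomorphism $H^1_0\to\mathring K^1_{1\pm a}$. Under these isomorphisms, $-\Delta$ corresponds to the bounded bilinear form on $H^1_0$
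$$\beta(v,z)=\int_\Omega\nabla(\rho^av)\cdot\nabla(\rho^{-a}z)=\int_\Omega(\nabla v+av\nabla\log\rho)\cdot(\nabla z-az\nabla\log\rho).$$
For $z=v$ the cross terms cancel, and Lemma 1 gives
$$\beta(v,v)=\int_\Omega|\nabla v|^2-a^2\int_\Omega|\nabla\log\rho|^2v^2\ \ge\ \Big(1-\frac{a^2}{\eta^2}\Big)\int_\Omega|\nabla v|^2.\tag{3}$$
The Lax–Milgram lemma proves the claim.

**Step 2: general data.** The map $(\Delta,\gamma)$ is bounded, by the definitions and Lemma 4(i). It is injective by Step 1.

Let $f\in K^{\mu-1}_{a-1}(\Omega)$ and $g\in K^{\mu+1/2}_{a+1/2}(\Gamma)$. Lemma 4(i) gives $Eg\in K^{\mu+1}_{a+1}$, so
$$f-\Delta Eg\in K^{\mu-1}_{a-1}\subset K^{-1}_{a-1}.$$
By Step 1 there is $u_0\in\mathring K^1_{a+1}$ with $\Delta u_0=f-\Delta Eg$. If $\mu\ge1$, Lemma 4(iii) shows that $u_0\in K^{\mu+1}_{a+1}$. Thus $u=u_0+Eg$ solves the problem, and the estimates combine to give
$$\|u\|_{K^{\mu+1}_{a+1}}\le C\big(\|f\|_{K^{\mu-1}_{a-1}}+\|g\|_{K^{\mu+1/2}_{a+1/2}}\big).$$

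For $\mu=0$, the equation $\Delta u=f$ is the variational equation, by (1). For $a=0$ its test space is the usual $H^1_0(\Omega)$. The spaces decrease as $a$ increases, so by uniqueness the solutions for different $a$ agree whenever the data belong to both spaces. This proves Theorem A. ∎

## 5. Complement: one can always take $\eta=1/2$

This section is not needed for Theorem A. It shows that the exterior cells also give a range of weights that does not depend on the polyhedron. For polygons the result is contained in [K]. I have not found it stated for arbitrary polyhedra in $\mathbb R^n$.

**Theorem B.** *Theorem A holds with $\eta=\frac12$ for every polyhedron. In each dimension $n\ge2$, no larger constant works for all polyhedra.*

We apply (3) with several other weights in place of $\rho$. Each weight is a quotient of two positive harmonic functions, as in the construction of Hardy weights in [DFP]. The estimate (5) below is a version of a lemma of Caffarelli [C], and we include its proof.

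**Lemma 5.** *There are finitely many bounded, smooth, positive functions $w_k$ on $\Omega$ such that $\min_kw_k\asymp\rho$, $|\nabla\log w_k|\le C/\rho$, and*
$$\frac14\int_\Omega|\nabla\log w_k|^2v^2\le\int_\Omega|\nabla v|^2\qquad(v\in H^1_0(\Omega)).$$

*Proof.* We construct one weight for each exterior cell $D$ that meets $S$. Choose the origin and $r,R>0$ with $B(0,2r)\subset D$ and $\overline Q\subset B(0,R)$. Put
$$F=\{(1-\lambda)s+\lambda z:\ s\in S\cap D,\ |z|\le r,\ 0\le\lambda\le1\},\qquad\delta=\operatorname{dist}(\cdot,F).$$
The compact set $F\subset D$ is star-shaped about every $z$ with $|z|\le r$. If $p=(1-\lambda)s+\lambda z\in F$, then $B(p,\lambda r)\subset D$ and $|p-s|\le2\lambda R$. So for $x\in\Omega$ we have $|x-s|\le(1+2R/r)|x-p|$. It follows that
$$C^{-1}\rho\le\delta\le\operatorname{dist}(\cdot,S\cap D)\quad\text{on }\Omega.$$
The minimum of these functions $\delta$ over the cells is thus comparable to $\rho$. It suffices to construct a weight $w\asymp\delta$ with the two remaining properties.

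The connected open set $G=B(0,3R)\setminus F$ satisfies the exterior cone condition. Hence there is a continuous function $V$ on $\mathbb R^n$ that is harmonic in $G$, equals $0$ on $F$, and equals $1$ outside $B(0,3R)$. We have
$$V(\lambda x+(1-\lambda)z)\le V(x)\qquad(x\in\mathbb R^n,\ |z|\le r,\ 0<\lambda\le1).\tag{4}$$
Indeed, wherever (4) fails, both arguments of $V$ lie in $G$. The difference of the two sides is harmonic on this bounded open set and vanishes on its boundary, so the set is empty.

Differentiating (4) at $\lambda=1$ gives $(x-z)\cdot\nabla V\ge0$ for all $|z|\le r$. So the harmonic function $W=x\cdot\nabla V$ satisfies $W\ge r|\nabla V|$, and $W>0$ in $G$ by the strong maximum principle. We claim that
$$V\asymp\delta\,W\quad\text{on }\Omega.\tag{5}$$

The gradient estimate for positive harmonic functions gives
$$|\nabla\log V|+|\nabla\log W|\le C/\delta\quad\text{on }\Omega,\tag{6}$$
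and hence $\delta W\le CV$. The reverse inequality holds by compactness where $\delta\ge r/4$.

So let $x\in\Omega$ with $\delta=\delta(x)<r/4$, and put $x^*=x/(1-2\delta/r)$. By (4), $V\le V(x^*)$ on $B(x,2\delta)$. The segment $[x,x^*]$ has length at most $4R\delta/r$. It stays at distance at least $\delta$ from $\partial G$, since $F$ is star-shaped about $0$ and $|x^*|\le2R$. Harnack's inequality for $W$ therefore gives
$$V(x^*)\le V(x)+C\delta\,W(x).$$

Let $p\in F$ be nearest to $x$, and let $\varepsilon=\delta/(2R)$. The ball $B((1-\varepsilon)p,\varepsilon r)$ lies in $F\cap B(x,2\delta)$. So $V$ vanishes on at least the fraction $\theta=(r/(4R))^n$ of $B(x,2\delta)$. Since $V$ is subharmonic in $B(0,3R)$,
$$V(x)\le(1-\theta)V(x^*)\le(1-\theta)V(x)+C\delta\,W(x).$$
This proves (5).

Set $w=V/W$. By (5) and (6), $w\asymp\delta$ and $|\nabla\log w|\le C/\rho$. Since $V$ and $W$ are harmonic, $h=\sqrt{VW}$ satisfies $-\Delta h=\frac14|\nabla\log w|^2h$. For $v\in C_c^\infty(\Omega)$, integration by parts gives
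$$\int_\Omega\Big(|\nabla v|^2-\tfrac14|\nabla\log w|^2v^2\Big)=\int_\Omega h^2\,|\nabla(v/h)|^2\ge0 .$$
The inequality extends to $H^1_0$ by density. ∎

*Proof of Theorem B.* Only Step 1 of §4 restricted $a$. The operators in that step for $a$ and $-a$ are transposes of each other, so we may assume $0\le a<\frac12$. Then $\mathring K^1_{1+a}\subset H^1_0$, which gives injectivity.

Let $f\in K^{-1}_{a-1}\subset H^{-1}(\Omega)$, and let $u\in H^1_0$ solve $\Delta u=f$. Fix $w=w_k$. Multiplication by $w^{-a}$ is bounded from $H^1_0$ to $\mathring K^1_{1-a}$, so $z\mapsto\langle f,w^{-a}z\rangle$ is bounded on $H^1_0$. With $w$ in place of $\rho$, the form $\beta$ is bounded. It is coercive with constant $1-4a^2$, by the identity in (3) and Lemma 5. The Lax–Milgram lemma gives $v\in H^1_0$ with $\Delta(w^av)=f$.

Since $w^av\in H^1_0$, we have $u=w^av$. Therefore
$$w_k^{-a}\big(|\nabla u|+|u|/\rho\big)\in L^2(\Omega)\quad\text{for every }k.$$
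As $\rho^{-a}\le C\sum_kw_k^{-a}$, it follows that $u\in\mathring K^1_{1+a}$. The operator is thus bijective, and its inverse is bounded by the open mapping theorem.

For sharpness, let $\frac12<a<1$. Take $\Omega=\Pi\times(0,1)^{n-2}$, where $\Pi$ is a polygon with an interior angle $\pi/a$. In polar coordinates $(r,\vartheta)$ at that corner, put
$$u=\chi(r)\,\zeta(y)\,r^a\sin(a\vartheta).$$
Here $0\ne\zeta\in C_c^\infty((0,1)^{n-2})$, with $\zeta=1$ if $n=2$. The smooth cutoff $\chi$ equals $1$ near $0$ and has support so small that $\rho=r$ on the support of $u$.

Then $u\in H^1_0$ and $\partial^\alpha\Delta u=O(r^{a-|\alpha|})$, so $\Delta u\in K^m_{a-1}$ for every $m$. But $\rho^{-1-a}u\notin L^2$. A solution in $K^{\mu+1}_{a+1}$ with data $(\Delta u,0)$ would lie in $H^1_0$ and hence equal $u$. So no such solution exists. ∎
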